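# A one-page proof of the Berry–Esseen bound for incomplete U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Miglioli–Awan Berry–Esseen theorem for incomplete U-statistics of deterministic designs. It uses Stein's equation, a swap of coordinates, the tangent-line inequality for convex functions, and one variance count. The resulting bound is stronger than the original. It has constant 8, and it lowers the exponent of the dependency degree from 2 to 3/2, which is best possible.

## 1. The theorem

Let $X_1,\dots,X_n$ be i.i.d., and let $h$ be a symmetric measurable kernel of order $k$. A *design* is a nonempty set $D$ of $k$-subsets of $\{1,\dots,n\}$, called *blocks*. Write $X_S=(X_i)_{i\in S}$, let $\Delta$ be the largest number of blocks containing one index, and put

$$N=|D|,\qquad d=k(\Delta-1)+1,\qquad U=\frac1N\sum_{S\in D}h(X_S).$$

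Each block meets at most $d$ blocks, itself included, because each of its $k$ indices lies in at most $\Delta-1$ other blocks.

Assume that $h(X_S)$ has mean $\mu$, variance $\sigma_k^2>0$ and a finite fourth moment. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and set

$$\kappa=\frac{\|h(X_S)-\mu\|_4}{\sigma_k},\qquad W=\frac{U-\mu}{\sqrt{\operatorname{Var}U}},\qquad \delta=\sup_z|\mathbb P(W\le z)-\Phi(z)|.$$

The main theorem of Miglioli and Awan [1, Theorem 1] states that, for an absolute constant $C$,

$$\delta\le C\,\frac{d^{2}\kappa^{3}}{\sqrt N}.\tag{MA}$$

We prove the following under exactly the same hypotheses.

**Theorem 1.** *For every design and every kernel as above,*

$$\delta\le 8\,\frac{d^{3/2}\kappa^{2}}{\sqrt N}.$$

Since $d\ge1$ and $\kappa\ge1$, this gives (MA) with $C=8$.

### Previous results

The known proofs of (MA) go through theorems for dependency graphs. Consider centered variables $Y_S$ whose sum has variance one and whose dependency neighborhoods have size at most $d$. The following bounds on the Kolmogorov distance to the normal law are known.

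- Chen and Shao [2] obtained a third-moment bound with a factor $d^{10}$, which is too large to give (MA).
- Cai, Shao and Zhang [3, Theorem 3.1] obtained
$$Cd^2\sum_S\|Y_S\|_4^3+Cd^{3/2}\Big(\sum_S\mathbb EY_S^4\Big)^{1/2}.$$
Their proof rests on randomized concentration inequalities, established by a recursive method. The proof of (MA) in [1] cites this result.
- Janisch [4] obtained $250{,}000\,d^2\sum_S\mathbb E|Y_S|^3$, which also implies (MA). This is the shortest previous route to (MA) that I know. It uses smoothing, an expansion over adjacent pairs, a combinatorial inequality for those pairs, variance estimates for deleted sums, and induction on the number of summands.

### What is new, and what is borrowed

The proof below needs no smoothing, concentration inequality or induction, and it quotes no normal approximation theorem. The saving comes from keeping the independent variables $X_i$, which the dependency graph forgets. Accordingly, I do not reprove the results of [3] or [4] for general dependency graphs.

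Stein's equation is from [5], and the properties of its solution reproved in Step 2 are classical [6, Lemma 2.3]. Resampling part of the input is a standard device in Stein's method; see [7]. The idea of replacing concentration inequalities by exchangeability and monotonicity is due to Shao and Zhang [8]. Zhang extended it to general antisymmetric weights and applied it to complete generalized U-statistics [9] and to moderate deviations of local statistics [10].

Step 1 is a shortened form of that idea. Those papers expand the Stein identity and estimate a main term and an integral remainder separately. Here a single tangent-line inequality replaces both estimates.

Section 3 shows that a sharper count in the last step replaces $d^{3/2}$ by $d$ for fully degenerate kernels of fixed order. Section 4 shows that both exponents are optimal. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

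**Normalization.** Given $X_{S\cap T}$, the variables $h(X_S)$ and $h(X_T)$ are independent and, by symmetry of $h$, have the same conditional mean. Their covariance is the variance of that conditional mean, so it is nonnegative. Hence $\sigma^2:=\operatorname{Var}\sum_S h(X_S)\ge N\sigma_k^2$. With $Y_S=(h(X_S)-\mu)/\sigma$ we have

$$W=\sum_{S\in D}Y_S,\qquad \mathbb EY_S=0,\qquad \mathbb EW^2=1,\qquad \|Y_S\|_4\le \kappa/\sqrt N .$$

**Step 1: swap a block.** Let $X'$ be an independent copy of $X=(X_1,\dots,X_n)$. For a function $V$ of $(X,X')$, let $V^S$ be its value after exchanging $X_i$ and $X_i'$ for all $i\in S$. This swap preserves the law of $(X,X')$.

Put $G_S=Y_S-Y_S^S$ and $G_S^\pm=\max(\pm G_S,0)$. The variable $Y_S^S$ is centered and independent of $X$, and the swap interchanges $G_S^+$ and $G_S^-$. So for every Lipschitz function $F$ and either sign,

$$\pm\,\mathbb E[Y_SF(W)]=\mathbb E\big[(G_S^\pm-G_S^\mp)F(W)\big]=\mathbb E\big[G_S^\pm\,\big(F(W)-F(W^S)\big)\big].\tag{1}$$

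Define

$$A_\pm=\sum_{S\in D}G_S^\pm\,(W-W^S).$$

Summing (1) over $S$ with $F(x)=x$ gives $\mathbb EA_\pm=\pm1$.

Now let $g:\mathbb R\to[0,1]$ be nondecreasing, and let $F$ be any indefinite integral of $g$. Then $F(x)-F(y)\le g(x)(x-y)$ for all $x,y$. Since $G_S^\pm\ge0$, summing (1) gives $\pm\mathbb E[WF(W)]\le\mathbb E[g(W)A_\pm]$. Therefore

$$\pm\,\mathbb E[WF(W)-g(W)]\le\operatorname{Cov}(g(W),A_\pm)\le\tfrac12\sqrt{\operatorname{Var}A_\pm},\tag{2}$$

because a $[0,1]$-valued variable has variance at most $1/4$.

**Step 2: Stein's solution is a difference of two such functions $F$.** The function

$$m(x)=\frac{\Phi(x)}{\varphi(x)}=\int_0^\infty e^{xt-t^2/2}\,dt$$

satisfies $m'(x)=1+xm(x)$. The integral shows that $m'$ is positive and increasing. Fix $z$ and define the continuous functions

$$f(x)=\begin{cases}\Phi(-z)\,m(x),&x\le z,\\ \Phi(z)\,m(-x),&x\ge z,\end{cases}
\qquad
g_1(x)=xf(x)+\Phi(-z)=\begin{cases}\Phi(-z)\,m'(x),&x\le z,\\ 1-\Phi(z)\,m'(-x),&x\ge z.\end{cases}$$

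The function $g_1$ is increasing, positive to the left of $z$, and less than $1$ to the right of $z$. So it takes values in $[0,1]$.

Let $g_2(x)=\mathbf 1\{x>z\}$. Since $f'=g_1-g_2$ away from $z$, we can write $f=F_1-F_2$, where $F_j$ is an indefinite integral of $g_j$. For every $x$, including $x=z$,

$$\mathbf 1\{x\le z\}-\Phi(z)=g_1(x)-g_2(x)-xf(x)=[g_1(x)-xF_1(x)]-[g_2(x)-xF_2(x)].$$

Set $x=W$, take expectations, and apply (2) to each bracket. This gives

$$\delta\le\max_\pm\sqrt{\operatorname{Var}A_\pm}.\tag{3}$$

**Step 3: count.** Fix a sign. Since $Y_T^S=Y_T$ when $S\cap T=\varnothing$,

$$A_\pm=\sum_{(S,T)}Z_{ST},\qquad Z_{ST}=G_S^\pm\,(Y_T-Y_T^S),$$

where the sum runs over the at most $Nd$ ordered pairs of intersecting blocks. Both factors of $Z_{ST}$ have $L^4$ norm at most $2\kappa/\sqrt N$. Thus $\|Z_{ST}\|_2\le4\kappa^2/N$, and the covariance of any two terms is at most $16\kappa^4/N^2$.

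The term $Z_{ST}$ depends only on $(X_i,X_i')_{i\in S\cup T}$. It is therefore independent of $Z_{IJ}$ unless $I$ or $J$ meets $S\cup T$. At most $2d$ blocks meet $S\cup T$, and each block occurs in at most $2d$ ordered pairs. This leaves at most $4d^2$ pairs $(I,J)$, so

$$\operatorname{Var}A_\pm\le Nd\cdot4d^2\cdot\frac{16\kappa^4}{N^2}=\frac{64\,d^3\kappa^4}{N}.$$

Together with (3), this proves Theorem 1. ∎

## 3. Fully degenerate kernels and equireplicate designs

The kernel is *fully degenerate* if $\mathbb E[h(X_1,\dots,X_k)\mid X_1,\dots,X_{k-1}]=\mu$ almost surely. Equivalently, integrating out any one argument of $Y_S$ gives zero. This is the case of main interest in [1], and here most of the covariances in Step 3 vanish.

**Theorem 2.** *If $h$ is fully degenerate and $M_k=\binom{3k-2}{k}$, then*

$$\delta\le6\sqrt{M_k}\;\frac{d\,\kappa^2}{\sqrt N}.$$

*Proof.* We claim that $\operatorname{Cov}(Z_{ST},Z_{IJ})=0$ unless $I$ meets $S\cup T$ and $J\subseteq S\cup T\cup I$.

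First suppose that $I$ is disjoint from $S\cup T$. Let $\mathbb E_I$ denote integration over $(X_i,X_i')_{i\in I}$ only. The swap on $I$ gives, as in (1),

$$\mathbb E_IZ_{IJ}=\mathbb E_I\big[(G_I^\pm-G_I^\mp)Y_J\big]=\pm\,\mathbb E_I[Y_IY_J].$$

If $J=I$, this is a constant. If $J\ne I$, it is zero, as we see by integrating out one $X_i$ with $i\in I\setminus J$. Since $Z_{ST}$ does not depend on the variables indexed by $I$, the covariance vanishes in both cases.

Next suppose that some $j\in J$ lies outside $S\cup T\cup I$. Neither $Z_{ST}$ nor $G_I$ depends on $X_j$, while integrating out $X_j$ sends both $Y_J$ and $Y_J^I$ to zero. Thus $\mathbb E[Z_{ST}Z_{IJ}]=\mathbb EZ_{IJ}=0$. This proves the claim.

For each $(S,T)$, at most $2d$ choices of $I$ remain. For each of these, $|S\cup T\cup I|\le3k-2$, so there are at most $M_k$ choices of $J$. Hence

$$\operatorname{Var}A_\pm\le Nd\cdot2dM_k\cdot\frac{16\kappa^4}{N^2}=\frac{32M_k\,d^2\kappa^4}{N},$$

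and (3) finishes the proof. ∎

For fixed $k$, another route to this rate is to estimate $\mathbb EW^4-3$ and apply Döbler's Berry–Esseen bound for de Jong's theorem [11]. The proof above does not need that result.

A design is *$r$-equireplicate* if every index lies in exactly $r$ blocks. Then $N=nr/k$ and $d\le kr$. Substituting these into the two theorems gives the following.

**Corollary 3.** *For every $r$-equireplicate design,*

$$\delta\le 8k^2\kappa^2\,\frac r{\sqrt n}.$$

*If $h$ is fully degenerate, then also*

$$\delta\le6\sqrt{k^3M_k}\;\kappa^2\sqrt{\frac rn}.$$

For bounded $\kappa$, (MA) gives asymptotic normality when $k^5r^3=o(n)$. The first bound above needs only $k^4r^2=o(n)$. For fixed $k$, this extends the range from $r=o(n^{1/3})$ to $r=o(n^{1/2})$, as suggested on numerical grounds in [1, Section 5.1]. Under full degeneracy, the second bound extends it to $r=o(n)$.

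## 4. The exponents are optimal

In both examples the $\varepsilon_i$ are independent uniform signs.

**The exponent $3/2$ in Theorem 1.** Take $k=2$, and let $D$ be the edge set of $r$ disjoint copies of the complete bipartite graph $K_{r,r}$. Then $n=2r^2$, $N=r^3$ and $d=2r-1$. Let $X_i=(\varepsilon_i,B_i)$, where the $B_i$ are independent Bernoulli$(1/n)$ variables, independent of the signs. Put

$$h(X_i,X_j)=\varepsilon_i\varepsilon_j+\sqrt r\,(B_i+B_j).$$

Then $\sigma_k\ge1$ and $\kappa\le1+2\sqrt r\,n^{-1/4}\le3$. Moreover,

$$\sigma W=Q+r^{3/2}(L-1),\qquad Q=\sum_{\{i,j\}\in D}\varepsilon_i\varepsilon_j,\qquad L=\sum_iB_i,\qquad \sigma^2\le2r^3.$$

The variable $Q$ is independent of $L$, and it is symmetric because the graph is bipartite. So for each fixed integer $\ell\ge1$,

$$\mathbb P\big(W>\ell/\sqrt2\big)\ge\tfrac12\,\mathbb P(L=\ell+2)\longrightarrow\frac1{2e\,(\ell+2)!}\qquad(r\to\infty).$$

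For large $\ell$, this limit exceeds $e^{-\ell^2/4}\ge1-\Phi(\ell/\sqrt2)$. Hence $\liminf_{r\to\infty}\delta>0$, whereas $d^a/\sqrt N\to0$ for every $a<3/2$. Thus no bound $\delta\le Cd^a/\sqrt N$ with $a<3/2$ holds uniformly over kernels with $\kappa\le3$.

**The exponent $1$ in Theorem 2.** Fix $k\ge2$. Partition $n=kr$ indices into a family of $r$ singletons and a family of $r$ sets of size $k-1$. Take as blocks all unions of one set from each family. This design is $r$-equireplicate, with $N=r^2$ and $d\le kr$.

Let $X_i=\varepsilon_i$ and $h(x_1,\dots,x_k)=x_1\cdots x_k$. This kernel is fully degenerate and has $\kappa=1$. The statistic $W$ is a product of two independent normalized sums of $r$ uniform signs. It converges in law to a product of two independent standard normal variables, which has fourth moment $9$ and so is not standard normal.

Again $\liminf_{r\to\infty}\delta>0$, whereas $d^a/\sqrt N\to0$ for every $a<1$. Since $r=n/k$, this example also shows that the condition $r=o(n)$ cannot be relaxed to $r=O(n)$.

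## References

1. C. Miglioli and J. Awan, *Incomplete U-statistics of equireplicate designs: Berry–Esseen bound and efficient construction*, arXiv:2510.20755. Statements and numbering refer to the revised version, which cites [3].
2. L. H. Y. Chen and Q.-M. Shao, *Normal approximation under local dependence*, Ann. Probab. 32 (2004), 1985–2028.
3. Z.-J. Cai, Q.-M. Shao and Z.-S. Zhang, *Refined Berry–Esseen bounds under local dependence*, arXiv:2602.02217 (2026).
4. M. Janisch, *A truncated-moment Berry–Esseen bound for dependency graphs*, arXiv:2611.36519 (2026).
5. C. Stein, *A bound for the error in the normal approximation to the distribution of a sum of dependent random variables*, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 2 (1972), 583–602.
6. L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
7. L. H. Y. Chen and A. Röllin, *Stein couplings for normal approximation*, arXiv:1003.6039 (2010).
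8. Q.-M. Shao and Z.-S. Zhang, *Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs*, Ann. Probab. 47 (2019), 61–108.
9. Z.-S. Zhang, *Berry–Esseen bounds for generalized U-statistics*, Electron. J. Probab. 27 (2022), article 134.
10. Z.-S. Zhang, *Cramér-type moderate deviation of normal approximation for unbounded exchangeable pairs*, Bernoulli, doi:10.3150/21-BEJ1457; arXiv:1901.09526.
11. C. Döbler, *The Berry–Esseen bound in de Jong's CLT*, arXiv:2307.03189 (2023).
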